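\documentclass[a4paper]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem*{convention}{Convention}

\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\Z}{\mathbb{Z}}

\title{Realization of Component Spines and Exact Enumeration of Tangency Polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Belousov and Georgievskaia proved that the component spine of a permutation is a cactus, and that for an s-meandric permutation a signed version of this cactus determines the tangency polynomial. We determine exactly which cacti and which signed cacti occur. The answer is an explicit condition at each vertex, with finitely many sporadic exceptions. We deduce a complete description of the tangency polynomials of each order. We then find exact generating functions for the numbers of distinct tangency polynomials of s-meandric and of meandric permutations, for which only asymptotic formulas and the first $24$ values were known.
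\end{abstract}
\maketitle

\section{Introduction}
Two simple plane curves that meet in finitely many points, some of which may be tangencies, form a singular meander. Such configurations were introduced by Belousov~\cite{BelPrime,BelSing} in connection with the prime factorization of ordinary meanders. Comparing the orders of the common points along the two curves gives a permutation. The permutations obtained in this way are called \emph{s-meandric}, and those obtained without tangencies are called \emph{meandric}.

Belousov and Georgievskaia~\cite{BG} attached to every permutation $\pi$ a multigraph $K_\pi$, its \emph{component spine}. Their main structural theorem says that $K_\pi$ is a cactus~\cite[Theorem~3]{BG}. If $\pi$ is s-meandric, the cycles of $K_\pi$ carry signs. The \emph{tangency polynomial} $T_\pi(x)$, which enumerates the singular meanders with permutation $\pi$ by tangencies, is then a product over the blocks of the signed spine~\cite[Theorem~5]{BG}.

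The cactus theorem gives only a necessary condition. In the other direction, it is shown in~\cite{BG} that certain collections of blocks occur, and this is enough to count tangency polynomials asymptotically. In this paper we strengthen the cactus theorem to a characterization and replace the asymptotic counts by exact ones. The results are as follows.

\subsection*{Structure of component spines}
In Section~\ref{sec:criteria} we assign to each vertex of a signed cactus a triple of integers, its \emph{type}. Our main result is that a signed cactus with an Euler trail is the signed spine of an s-meandric permutation if and only if all its types belong to an explicit list (Theorem~\ref{thm:main}). We also characterize the spines of arbitrary permutations (Theorem~\ref{thm:unsigned}). Section~\ref{sec:reduction} reduces both theorems to a question about one vertex, and Section~\ref{sec:local} answers that question.

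\subsection*{Tangency polynomials}
In Section~\ref{sec:data} we find all collections of blocks that occur in signed spines with $n$ edges, and hence all tangency polynomials of permutations in $S_n$ (Theorem~\ref{thm:data}). The answer depends only on how many cycles of each of three kinds are present.

\subsection*{Enumeration and asymptotics}
Let $N_n$ and $O_n$ count the distinct tangency polynomials of s-meandric and of meandric permutations in $S_n$. Put $P(z)=\prod_{j\geq1}(1-z^j)^{-1}$, and define $H_n$ and $U_n$ by
\begin{equation}\label{eq:HU}
\sum_{n\geq0}H_nz^n=\frac{P(z)}{1-z},\qquad
\sum_{n\geq0}U_nz^n=\frac1{1-z}\Bigl(1+\sum_{j\geq1}\frac{z^{2j}}{1-z^{2j}}\Bigr)\prod_{j\geq1}\frac{1+z^j}{1-z^j}.
\end{equation}
The asymptotic formulas of~\cite[Theorems~14 and~15]{BG} come from the bounds $U_{n-9}\leq N_n\leq U_n$ and $H_{n-16}\leq O_n\leq H_n$. In Section~\ref{sec:numbers} we prove that, for every $n\geq1$,
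\begin{equation}\label{eq:exact}
N_n=U_n-H_n+1-R_n,\qquad O_n=H_n-H_{\lfloor n/2\rfloor}+1-R_n^\circ,
\end{equation}
where $R_n$ and $R_n^\circ$ are $O(n^4)$ and have explicit rational generating functions (Theorem~\ref{thm:exact}). This also gives the next term in the asymptotic expansion of $N_n$ (Corollary~\ref{cor:asymptotic}). Appendix~\ref{appendix} compares~\eqref{eq:exact} with the computed values of~\cite{BG}.

\section{Realization criteria}\label{sec:criteria}
We first recall the notions of~\cite{BG}. Let $\pi\in S_n$, and put $\pi(0)=0$ and $\pi(n+1)=n+1$. The \emph{arcs} of $\pi$ are the pairs $\{\pi(i),\pi(i+1)\}$ for $0\leq i\leq n$. Two arcs \emph{interlace} if their endpoints are distinct and alternate, and this relation defines the \emph{interlacement graph} $G_\pi$. Let $c_i$ be the component of $G_\pi$ that contains the $i$th arc. The \emph{component spine} $K_\pi$ has these components as vertices and has one edge $c_ic_{i+1}$ for each $0\leq i<n$. It has an Euler trail from $c_0$ to $c_n$. By~\cite[Theorem~3]{BG} it is a \emph{cactus}, that is, a connected multigraph in which no edge lies on two cycles. Loops and pairs of parallel edges count as cycles.

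By~\cite[Theorem~1]{BG}, $\pi$ is s-meandric exactly when $G_\pi$ has a proper $2$-coloring. Given such a coloring, call an edge of $K_\pi$ negative if its two arcs have the same color, and positive otherwise. Up to switching, the resulting signed graph depends only on $\pi$. It is the \emph{signed spine} $\Sigma_\pi$.

\begin{convention}
Signed graphs are considered up to switching, so two signatures are identified when they give the same sign to every cycle. An edge-disjoint union of cycles is \emph{deficient} if it has an odd number of positive edges, and \emph{saturated} otherwise. In particular, a positive loop is deficient and a negative loop is saturated.
\end{convention}

\begin{definition}
A \emph{pointed cactus} is a cactus $K$ with at least one edge, together with vertices $c$ and $c'$, possibly equal, that are joined by an Euler trail. Spines are pointed by $c_0$ and $c_n$. The \emph{closure} $\overline K$ is obtained by adding a vertex $\omega$ and edges $\omega c$ and $\omega c'$. If $K$ is signed, the new edges are signed so that $\overline K$ has an even number of positive edges.
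\end{definition}

The two possible choices of signs differ by switching at $\omega$. Deleting the edges of all cycles of $K$ preserves the parities of the degrees, so the bridges of $K$ form a path from $c$ to $c'$. Together with the new edges they form the \emph{root cycle}. Thus every edge of $\overline K$ lies on exactly one cycle, and the incidence graph of the vertices and cycles of $\overline K$ is a tree.

\begin{definition}
Let $B$ be a cycle of $\overline K$ through a vertex $v$. The corresponding \emph{branch} at $v$ is $B$ itself if $B$ is a loop. Otherwise it is the union of $B$ and the component of $\overline K-v$ that meets $B$. If $K$ is signed, the \emph{type} of $v$ is $(t,m,u)$, where $t$ is the number of saturated branches at $v$, $m$ is the number of deficient branches at $v$ other than loops, and $u$ is the number of positive loops at $v$.
\end{definition}

The branches at $v$ partition the edges of $\overline K$, so $m+u$ is even.

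\begin{definition}\label{def:admissible}
A triple $(t,m,u)$ of nonnegative integers with $m+u$ even is \emph{admissible} in the following cases:
\begin{enumerate}
\item $u=0$, and either $m\geq2$ or $(t,m)=(1,0)$;
\item $(t,m,u)=(0,3,1)$;
\item $u\geq1$, $t+m=4$, and $t+u\notin\{4,8\}$;
\item $u\geq1$, $t+m\geq5$, and $(t,m,u)\notin\{(5,0,2),(5,0,6)\}$.
\end{enumerate}
\end{definition}

\begin{theorem}\label{thm:main}
A signed pointed cactus $K$ is the signed spine of an s-meandric permutation if and only if every vertex of $\overline K$ has admissible type.
\end{theorem}

\begin{theorem}\label{thm:unsigned}
A pointed cactus $K$ is the component spine of a permutation if and only if every vertex of $\overline K$ that lies on exactly one non-loop cycle carries either no loops or at least four loops.
\end{theorem}

Both proofs are completed in Section~\ref{sec:proofs}.

\begin{remark}\label{rem:meandric}
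An s-meandric permutation is meandric exactly when all cycles of its signed spine are positive~\cite[Corollary~1]{BG}. Applied to the all-positive signature, Theorem~\ref{thm:main} therefore characterizes the spines of meandric permutations.
\end{remark}

\begin{example}
Let $K$ be one vertex with four negative loops and $u$ positive loops. The type of this vertex is $(5,0,u)$ for even $u$ and $(4,1,u)$ for odd $u$. Hence $K$ is a signed spine if and only if $u\notin\{0,2,6\}$.
\end{example}

\section{Diagrams and reduction to one vertex}\label{sec:reduction}
\begin{definition}
A \emph{diagram} of order $k\geq2$ consists of $k$ points on a circle and $k$ chords forming a single cycle through these points. We number the points $0,\dots,k-1$ along the circle and record the diagram by listing them along the cycle. A chord is \emph{short} if its endpoints are adjacent on the circle. The interlacement graph of the chords is defined as for arcs. The \emph{spine} has the components of this graph as vertices. It has one edge for each point, joining the components of the two chords at that point.

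A diagram is \emph{colored} if a proper $2$-coloring of its interlacement graph is given. A point is then a \emph{touch} if its two chords have the same color, which we call the color of the touch, and a \emph{crossing} otherwise. In the signed spine, touches are negative edges and crossings are positive edges.
\end{definition}

A short chord interlaces nothing. A colored diagram has an even number of crossings.

\begin{lemma}\label{lem:closure}
A pointed cactus $K$ is the spine of a permutation if and only if $\overline K$ is the spine of a diagram. The same holds for signed pointed cacti, s-meandric permutations, and colored diagrams.
\end{lemma}

\begin{proof}
The chords of the diagram $(0,\pi(1),\dots,\pi(n),n+1)$ are the arcs of $\pi$ and the short chord $\{n+1,0\}$. Its spine is therefore $\overline{K_\pi}$. In the colored case the signs agree, since the number of crossings is even.

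Conversely, let $\overline K$ be the spine of a diagram. The vertex $\omega$ has degree $2$, so it is a single chord that interlaces nothing. The points other than its endpoints are connected by a path of chords, and so they all lie on one side of it. Thus $\omega$ is short. Number the points along the circle, starting with the endpoint that corresponds to the edge $\omega c$ and finishing with the other endpoint. The diagram then has the form above.
\end{proof}

We use the pinches from the proof of~\cite[Lemma~1]{BG}. A \emph{pinch} at a point of a diagram of order at least $3$ replaces this point by two adjacent points joined by a new short chord. Each new point receives one of the two old chords at the old point. These chords have distinct second endpoints, so they interlace for exactly one of the two ways of attaching them. That pinch is \emph{risky}, and the other is \emph{safe}. No other interlacement changes.

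\begin{definition}
A \emph{marked diagram} is a diagram of order at least $3$ in which some points are marked. If the diagram is colored, only crossings may be marked. Its \emph{augmented graph} is the interlacement graph with an extra edge between the two chords at each marked point. The marked diagram is \emph{connected} if this graph is connected. A triple $(t,m,u)$ is \emph{attained} if some connected colored marked diagram has $t$ touches, $m$ marked crossings, and $u$ unmarked crossings.
\end{definition}

\begin{lemma}\label{lem:reduction}
Let $K$ be a pointed cactus.
\begin{enumerate}
\item If $K$ is signed, then $\overline K$ is the signed spine of a colored diagram if and only if the type of every vertex is $(1,0,0)$, is $(0,2,0)$, or is attained.
\item $\overline K$ is the spine of a diagram if and only if the following holds for every vertex. If the vertex lies on $a$ non-loop cycles and $l$ loops, then either $(a,l)\in\{(1,0),(2,0)\}$, or some connected marked diagram has $a$ marked and $l$ unmarked points.
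\end{enumerate}
\end{lemma}

\begin{proof}
We treat both parts together. Colors are to be ignored in part~(2).

\textbf{Necessity.} Let $v$ be a component consisting of $k$ chords. Deleting these chords from the cycle leaves $k$ paths, some of which may be single points. The cycle induces an Euler tour of $\overline K$, and each branch at $v$ has just two half-edges at $v$. Hence the paths correspond to the branches: the points of a path are the edges of its branch. Single points correspond to loops. A branch is deficient exactly when the chords of $v$ at the two ends of its path have different colors.

If $k=1$, the type is $(1,0,0)$ and $(a,l)=(1,0)$. If $k=2$, the two chords interlace, so they have different colors and no common endpoint. The type is then $(0,2,0)$ and $(a,l)=(2,0)$.

Let $k\geq3$, and let $Q$ be one of the paths. The points outside $Q$ span a path $Q'$. The chords of $Q$ make up the vertices of its branch other than $v$, so none of them interlaces a chord of $Q'$. Drawn with straight chords, $Q$ and $Q'$ are disjoint connected subsets of the disk. Their points therefore cannot alternate, and the points of $Q$ are consecutive on the circle.

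Contract each of the $k$ paths to a point. This gives a diagram of order $k$ formed by the chords of $v$. No interlacement is created, so the coloring remains proper. Mark the points that come from non-loop branches, in part~(1) only those that are crossings. An interlacement can be lost only between the two chords at the ends of a path with more than one point. Two such interlacing chords have different colors, and they now meet at a marked point. Hence the marked diagram is connected, and it has the required numbers of points of each kind.

\textbf{Sufficiency.} For each vertex $v$ we construct a diagram $\Delta_v$ with \emph{old} and \emph{new} chords. The old chords form one component. The new chords are short and correspond to the non-loop cycles through $v$. In part~(1), the old chords at the two ends of a new chord have different colors exactly when the corresponding branch is deficient.

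If $v$ has one branch, take the diagram $(0,1)$, with one old and one new chord. If it has two branches, take $(0,2,1,3)$ with old chords $\{0,2\}$ and $\{1,3\}$. Otherwise, take the connected marked diagram given by the hypothesis and perform a risky pinch at every marked point. In part~(1), also perform safe pinches at as many touches as there are saturated non-loop branches at $v$, and color the new chords arbitrarily. The coloring is proper because marked points are crossings. The unpinched points correspond to the loops at $v$, with the correct signs.

Now process the non-loop cycles of $\overline K$ one at a time. Let $B$ be such a cycle, with consecutive vertices $v_1,\dots,v_\lambda$. Since the incidence graph is a tree, the old chords of $v_1,\dots,v_\lambda$ currently belong to $\lambda$ different diagrams. In each of these, delete the new chord corresponding to $B$ and cut the circle between its endpoints. This leaves a segment with a path of chords from its first point to its last. Arrange the segments around a circle, identifying the last point of each with the first point of the next. The result is a diagram. Chords from different segments do not interlace, interlacements within a segment are unchanged, and the remaining new chords are still short. The $\lambda$ identified points give the edges of $B$.

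At the end we have one diagram, and its spine is $\overline K$. In part~(1), every branch is deficient or saturated as prescribed, because this is read off from the colors of the old chords at its ends. The edges outside a cycle $B$ are partitioned into branches at the vertices of $B$, and the total number of positive edges is even. Therefore $B$ also has the prescribed sign.
\end{proof}

\begin{remark}
Decompositions of this kind are familiar. Components of the overlap graph of a signed permutation are described by intervals in~\cite{BHS} and arranged into a tree in~\cite{BMS}, and meanders are factored along intervals in~\cite{BelPrime}. Lemma~\ref{lem:reduction} adapts this idea to spines.
\end{remark}

\section{Types of connected diagrams}\label{sec:local}
\subsection{Local operations}
Call a connected colored marked diagram \emph{extendable} if it has two touches of different colors that are adjacent on the circle.

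\begin{lemma}\label{lem:moves}
Let $(t,m,u)$ be attained.
\begin{enumerate}
\item \emph{(Marking.)} If $u\geq1$, then $(t,m+1,u-1)$ is attained.
\item \emph{(Splitting.)} If $t\geq1$, then $(t-1,m+1,u+1)$ is attained.
\item If $(t,m,u)$ is attained by an extendable diagram, then so are $(t,m,u+4)$ and $(t+2,m,u)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For~(1), mark one more crossing. For~(2), perform a safe pinch at a touch, give the new chord the other color, and mark one of its endpoints.

For~(3), let $v$ and $w$ be the adjacent touches, with $v$ preceding $w$. In both operations below, the two old chords at $v$ are reattached so that they do not interlace each other, and likewise for $w$.

The first operation is the braid action from the proof of~\cite[Lemma~3]{BG}. Replace $v,w$ by consecutive points $y_1,\dots,y_6$. Attach the old chords at $v$ to $y_1,y_2$ and those at $w$ to $y_5,y_6$. Add the chords $y_1y_4,y_4y_2$ in the color of $w$ and $y_5y_3,y_3y_6$ in the color of $v$. The coloring is proper, and interlacements between old chords are unchanged. The new chords form a $4$-cycle in the interlacement graph, and $y_1y_4$ interlaces the old chord at $y_2$. So the diagram is connected. It has four new crossings, and $y_3,y_4$ are adjacent touches of different colors.

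For the second operation, replace $v,w$ by consecutive points $y_1,\dots,y_4$. Attach the old chords at $v$ to $y_1,y_3$ and those at $w$ to $y_2,y_4$. Add $y_1y_3$ in the color of $v$ and $y_2y_4$ in the color of $w$. Let $e_2$ and $e_3$ be the old chords at $y_2$ and $y_3$. They have different colors, and they are the only pair of old chords whose interlacement can change. The interlacements involving new chords form the path $e_2,\,y_1y_3,\,y_2y_4,\,e_3$. Hence the coloring is proper and the diagram is connected. The points $y_1,\dots,y_4$ are touches of alternating colors.
\end{proof}

\begin{lemma}\label{lem:table}
All triples in Table~\ref{tab:initial} are attained, the last six by extendable diagrams.
\end{lemma}

\begin{proof}
In each row, color the chords along the cycle, changing color at the listed crossings. No two chords of one color interlace. In the fourth column, every chord after the first is adjacent in the augmented graph to an earlier one. The last column gives adjacent touches of different colors.
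\end{proof}

\begin{table}[ht]
\centering
\small
\caption{Initial diagrams. The letters a--e stand for $10$--$14$, and marked crossings are underlined. The rows $(5,1,1)$ and $(6,0,4)$ come from permutations that appear in~\cite{BG}.}
\label{tab:initial}
\begin{tabular}{l|l|l|l|c}
\hline
triple & cycle & crossings & chords & touches\\
\hline
$(1,2,0)$ & 012 & \underline{0}\,\underline{1} & 01, 12, 02 & \\
$(2,2,0)$ & 0213 & \underline{0}\,\underline{2} & 02, 13, 12, 03 & \\
$(3,2,0)$ & 02431 & \underline{0}\,\underline{4} & 02, 13, 24, 34, 01 & \\
$(4,1,3)$ & 04623175 & 1\,\underline{3}\,4\,7 & 26, 04, 05, 13, 57, 17, 46, 23 & \\
$(4,0,2)$ & 024153 & 2\,5 & 02, 14, 15, 03, 35, 24 & 0, 1\\
$(5,1,1)$ & 0364251 & \underline{0}\,4 & 03, 15, 24, 25, 36, 46, 01 & 2, 3\\
$(5,0,4)$ & 031857264 & 1\,4\,7\,8 & 26, 03, 04, 13, 57, 58, 18, 27, 46 & 2, 3\\
$(5,0,10)$ & 04a8b31e6d2c795 & 1\,3\,4\,5\,7\,a\,b\,c\,d\,e & 05, 4a, 3b, 2c, 2d, 1e, 04, 13, & 8, 9\\
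 & & & 6d, 6e, 7c, 59, 8a, 8b, 79 & \\
$(6,0,4)$ & 0269753148 & 0\,3\,5\,7 & 26, 13, 14, 48, 57, 02, 35, 69, 79, 08 & 1, 2\\
$(7,0,2)$ & 028475316 & 0\,5 & 16, 02, 28, 47, 48, 57, 13, 35, 06 & 1, 2\\
\hline
\end{tabular}
\end{table}

\subsection{Diagrams without touches}
A colored diagram without touches is a closed meander. Let its order be $2q\geq4$, and identify its points with $\Z/2q\Z$. Each color class is a noncrossing perfect matching. The regions into which such a matching cuts the disk form a tree, whose leaves correspond to the short chords. So each color class has at least two short chords. We say that the short chord $\{j-1,j\}$ has \emph{position} $j$.

If a matching has exactly two short chords, its tree is a path, and it has the form
$$
\rho_p\colon\ i\longleftrightarrow 2p-1-i
$$
for some $p$ modulo $q$. Its short chords have positions $p$ and $p+q$. If both color classes have this form, then after a rotation or reflection they are $\rho_0$ and $\rho_p$ with $0\leq p\leq q/2$. The composition of these involutions is the translation by $2p$, so they form a single cycle exactly when $\gcd(p,q)=1$. Their chords are
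$$
e_r=\{-r,\,r-1\},\qquad e'_s=\{p-s,\,p+s-1\},\qquad 1\leq r,s\leq q.
$$
These bound circular intervals of radii $r-\frac12$ and $s-\frac12$ whose centers are at distance $p$. The chords interlace when the intervals are not nested, overlap, and do not cover the circle. Thus
\begin{equation}\label{eq:interlace}
e_r\text{ interlaces }e'_s\quad\Longleftrightarrow\quad |r-s|<p<r+s-1<2q-p.
\end{equation}

\begin{lemma}\label{lem:four}
If $q=5$ or $q\geq7$, then $(4,0,2q-8)$ is attained.
\end{lemma}

\begin{proof}
Euler's function satisfies $\varphi(q)>2$, so there is $p$ coprime to $q$ with $2\leq p\leq q/2$. Consider the diagram formed by $\rho_0$ and $\rho_p$. The interval $I=\{r\mid p<2r-1<2q-p\}$ contains $p$. By~\eqref{eq:interlace}, $e_r$ interlaces $e'_s$ whenever $r,s\in I$ and $|r-s|\leq1$. So all chords with index in $I$ lie in one component. If $r\geq2$ and $2r-1\leq p$, then $e_r$ interlaces $e'_p$ and $e'_r$ interlaces $e_p$. The indices $r\leq q-1$ with $2r-1\geq2q-p$ are handled by the symmetry $(r,s)\mapsto(q+1-r,q+1-s)$ of~\eqref{eq:interlace}. Hence all chords except the four short ones form one component.

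The short chords have positions $0,p,q,p+q$, so they are pairwise disjoint. Contract each of them to a point. The two chords that meet at such a point have the same color, so the point is a touch and no interlacement is lost.
\end{proof}

\begin{remark}
Meanders with few short chords have been studied extensively; see~\cite{DGZZ}, and see~\cite{KL} for criteria involving greatest common divisors. Lemma~\ref{lem:four} is essentially the existence part of Belousov's count of irreducible singular meanders with the fewest touches~\cite{BelPrime,BelSing}. We have included a proof in the form needed here.
\end{remark}

\begin{lemma}\label{lem:obstructions}
Let $\Delta$ be a colored diagram of order $2q\geq4$ without touches.
\begin{enumerate}
\item Its interlacement graph has at least $4$ components. It has at least $5$ if $q\geq3$, and at least $6$ if $q\in\{4,6\}$.
\item If $q\in\{6,8\}$ and $\Delta$ has exactly five short chords, then two of them share an endpoint.
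\end{enumerate}
\end{lemma}

\begin{proof}
(1) There are at least four short chords, and each is a component. If $q\geq3$, there are further chords. Let $q\in\{4,6\}$. If five chords are short, any other chord gives a sixth component. Otherwise we may assume that the color classes are $\rho_0$ and $\rho_p$, and coprimality forces $p=1$. By~\eqref{eq:interlace}, every component then has at most two chords. So the $2q-4\geq4$ chords that are not short form at least two components.

(2) Suppose that the short chords are pairwise disjoint. One color class is some $\rho_p$. The tree of the other has three leaves, so it consists of three legs of lengths $1\leq f\leq g\leq h$ with $f+g+h=q$. After a rotation or reflection, this class consists of three nested families on the intervals
$$
[-h,\,h-1],\qquad [h,\,h+2f-1],\qquad [h+2f,\,2q-h-1].
$$
Its short chords have positions $0$, $f+h$, and $q+f$. Modulo $q$, these divide $\Z/q\Z$ into intervals of lengths $f$, $h$, and $g$. By disjointness, $p$ is at distance at least $2$ from each of the three residues. Since $f\leq g\leq3$, we may take $f+2\leq p\leq f+h-2$. The following table lists all such cases. In each of them the two matchings contain a cycle on fewer than $2q$ points, which is impossible in a diagram.
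$$
\begin{array}{c|l|c|l}
q & (f,g,h) & p & \text{cycle}\\
\hline
6 & (1,1,4) & 3 & (2,3,8,9)\\
8 & (1,1,6),\ (1,2,5),\ (1,3,4) & 3 & (2,3,12,9,8,13)\\
8 & (1,1,6),\ (1,2,5) & 4 & (3,4,11,12)\\
8 & (1,1,6) & 5 & (12,13,2,7,6,3)\\
8 & (2,2,4) & 4 & (3,4,7,0,15,8,11,12)
\end{array}
$$
The first chord of each listed cycle belongs to $\rho_p$.
\end{proof}

\subsection{Proofs of the realization criteria}\label{sec:proofs}
\begin{theorem}\label{thm:local}
Let $t+m+u\geq3$, with $m+u$ even. Then $(t,m,u)$ is attained if and only if it is admissible.
\end{theorem}

\begin{proof}
Put $a=t+m$ and $2q=2t+m+u$, so that $q\geq2$ and $t+u=2q-a$. Splitting and marking both preserve $q$. Splitting lowers $t$ by one and preserves $a$, while marking raises $a$ by one and preserves $t$.

\textbf{Attained triples are admissible.} The augmented graph is connected and properly colored, so both colors occur and $m+u\geq2$. This settles the case $u=0$. Let $u\geq1$, and split all touches. We obtain a connected marked diagram of order $2q$ with $a$ marks and no touches. Its interlacement graph has at most $a+1$ components. By Lemma~\ref{lem:obstructions}(1), $a\geq3$. If $a=3$, then $q=2$, so $t+u=1$ and the triple is $(0,3,1)$. If $a=4$, then $q\notin\{4,6\}$, so $t+u\notin\{4,8\}$.

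It remains to exclude $(5,0,2)$ and $(5,0,6)$. A connected diagram without marks has no short chords. Splitting its five touches would therefore give a diagram of order $12$ or $16$ with exactly five short chords, pairwise disjoint. This contradicts Lemma~\ref{lem:obstructions}(2).

\textbf{Admissible triples are attained.} By splitting and then marking, it suffices to find an attained triple with the same $q$ whose parameters satisfy $t'\geq t$ and $a'\leq a$. We have $m+u\geq2$, so $t\leq q-1$. If $u=0$, then $a=2q-t\geq q+1$. If $u\geq1$, then $a\geq3$, with $a=3$ only for $q=2$ and $a=4$ only for $q\notin\{4,6\}$. In either case, $a\geq q+1$ for $q\leq4$, $a\geq4$ for $q\geq5$, and $a\geq5$ for $q=6$. We now apply Lemmas~\ref{lem:moves}(3), \ref{lem:table}, and~\ref{lem:four}.
\begin{itemize}
\item If $q\leq4$, use $(q-1,2,0)$.
\item If $q\geq5$ and $t\leq4$, use $(4,1,3)$ for $q=6$ and $(4,0,2q-8)$ otherwise.
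\item If $t=5$ and $q\in\{6,8\}$, admissibility gives $a\geq6$. Use $(5,1,1)$ or its extension $(5,1,5)$.
\item If $t=5$ and $q\notin\{6,8\}$, use $(5,0,2q-10)$. It is obtained from $(5,0,4)$ or $(5,0,10)$ by adding crossings four at a time.
\item If $t\geq6$, use $(t,0,2q-2t)$. It is obtained from one of $(4,0,2)$, $(5,0,4)$, $(6,0,4)$, and $(7,0,2)$ by adding touches two at a time and crossings four at a time.\qedhere
\end{itemize}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The admissible triples with $t+m+u\leq2$ are $(1,0,0)$ and $(0,2,0)$. Combine Lemmas~\ref{lem:closure} and~\ref{lem:reduction}(1) with Theorem~\ref{thm:local}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:unsigned}]
By Lemma~\ref{lem:closure}, we must show that the condition of Lemma~\ref{lem:reduction}(2) fails exactly for $a=1$ and $l\in\{1,2,3\}$. Here always $a\geq1$. Put $k=a+l$. For $k\leq2$ the claim is immediate. For $k\in\{3,4\}$, only the two diagonals of a quadrilateral can interlace, so there are at least three components and one mark is not enough. Two marks suffice, by the first two rows of Table~\ref{tab:initial}. For $k\geq5$ no marks are needed. Indeed, for odd $k$ the chords $\{i,i+2\}$, $i\in\Z/k\Z$, form a diagram in which $\{i,i+2\}$ interlaces $\{i+1,i+3\}$. For even $k$ the triple $(k-2,0,2)$ is attained.
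\end{proof}

\section{Tangency polynomials of a given order}\label{sec:data}
Following~\cite{BG}, define the deficient and saturated factors of length $j\geq1$ by
$$
D_j(x)=\frac{(x+1)^j-(x-1)^j}{2},\qquad \widehat D_j(x)=\frac{(x+1)^j+(x-1)^j}{2}.
$$

\begin{definition}
A \emph{datum of order $n$} consists of nonnegative integers $b$, $\delta_j$, and $\sigma_j$ ($j\geq1$) with $b+\sum_jj(\delta_j+\sigma_j)=n$. We write it as the formal product
$$
(1+x)^b\prod_jD_j^{\delta_j}\widehat D_j^{\sigma_j},
$$
whose value is its \emph{polynomial}. Its \emph{shape} is $(d,s,u)$, where $d=\sum_{j\geq2}\delta_j$, $s=\sum_j\sigma_j$, and $u=\delta_1$. The datum is \emph{realizable} if some signed spine has $b$ bridges and, for each $j$, exactly $\delta_j$ deficient and $\sigma_j$ saturated cycles of length $j$.
\end{definition}

The block factorization theorem~\cite[Theorem~5]{BG} states that $T_\pi(x)$ is the polynomial of the datum of $\Sigma_\pi$. Thus the nonzero tangency polynomials of permutations in $S_n$ are the polynomials of the realizable data of order $n$.

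\begin{theorem}\label{thm:data}
A datum of order $n\geq1$ and shape $(d,s,u)$ is realizable if and only if one of the following holds:
\begin{enumerate}
\item $u=0$, and either $d\geq1$ or $s=0$;
\item $(d,s,u)=(2,0,1)$;
\item $u\geq1$, $d+s=3$, and $s+u\notin\{3,4,7,8\}$;
\item $u\geq1$, $d+s\geq4$, and $(d,s,u)\notin\{(0,4,2),(0,4,6)\}$.
\end{enumerate}
\end{theorem}

\begin{remark}
Realizability in the case $u=0$, $d\geq1$ is~\cite[Theorem~11]{BG}.
\end{remark}

\begin{proof}
In any signed pointed cactus with the given datum, the root cycle is deficient exactly when $d+u$ is odd. If one vertex lies on all cycles of the closure, its type is therefore
\begin{equation}\label{eq:bouquet}
(s+1,d,u)\quad\text{for even }d+u,\qquad (s,d+1,u)\quad\text{for odd }d+u,
\end{equation}
and all other vertices have type $(1,0,0)$. Conditions~(1)--(4) say precisely that the triple~\eqref{eq:bouquet} is admissible. If they hold, Theorem~\ref{thm:main} realizes the bouquet of the prescribed cycles with a path of $b$ bridges attached at its center, pointed by the ends of this path.

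Conversely, let $K$ be a signed spine with the given datum. If $u=d=0$, all cycles of $\overline K$ are saturated. Every type is then of the form $(t,0,0)$ and hence equals $(1,0,0)$. So $\overline K$ is a single cycle and $s=0$.

Let $u\geq1$. For a vertex $w$, let $a(w)$ count the cycles of $\overline K$ through $w$ other than positive loops. Since the incidence graph is a tree,
\begin{equation}\label{eq:tree}
\sum_w\bigl(a(w)-1\bigr)=d+s.
\end{equation}
By Theorem~\ref{thm:main}, a vertex with a positive loop has $a\geq3$. Let $v$ be such a vertex. If $a(v)=d+s+1$, then all other vertices have $a=1$. In that case $v$ lies on all cycles, and~\eqref{eq:bouquet} is admissible. So assume $3\leq a(v)\leq d+s$.

Suppose that $d+s=3$. Then $v$ has type $(0,3,1)$, and all other vertices have $a\leq2$, so $u=1$. Each of the three non-loop branches at $v$ contains a deficient cycle. Since $\overline K$ has only four cycles besides the positive loop, $s\leq1$. Thus~(3) holds.

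It remains to exclude $d=0$, $s=4$ with $u$ even. In this case the positive loops are the only deficient cycles of $\overline K$. Hence each deficient non-loop branch at a vertex contains a different vertex with $a\geq3$. If $a(v)=3$, then $v$ has type $(0,3,1)$ and there are at least four vertices with $a\geq3$, contrary to~\eqref{eq:tree}. If $a(v)=4$, then by~\eqref{eq:tree} it is the only vertex with $a\geq3$, and some vertex $w$ has $a(w)=2$. But $w$ has type $(0,2,0)$, so each of its two branches contains a vertex with $a\geq3$. This is again a contradiction.
\end{proof}

\section{Numbers of distinct tangency polynomials}\label{sec:numbers}
\subsection{Data with the same polynomial}
Call two data of the same order \emph{equivalent} if they have the same polynomial. We use three results of~\cite{BG}. First, $D_{2j}=2D_j\widehat D_j$~\cite[Lemma~2]{BG}. Second, the polynomial of a datum has a unique expression
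$$
2^e(1+x)^b\prod_{r\geq3\text{ odd}}D_r^{\alpha_r}\prod_{j\geq1}\widehat D_j^{\beta_j}
$$
with nonnegative integer exponents~\cite[Theorem~12]{BG}. Third, the number of equivalence classes of data of order $n$ is the number $U_n$ in~\eqref{eq:HU}~\cite[Theorem~13]{BG}. (Omitting the factors $D_1=1$ identifies our data of order $n$ with the formal factor data of visible cost at most $n$ in~\cite{BG}.)

Put $\tau_j=\delta_{2j}+\delta_{4j}+\delta_{8j}+\cdots$. The first identity gives
$$
\alpha_r=\delta_r+\tau_r,\qquad \beta_j=\sigma_j+\tau_j,\qquad e=\sum_j\tau_j.
$$
Define $\alpha_1$ by the same formula. Since $n=b+\sum_{r\text{ odd}}r\alpha_r+\sum_jj\beta_j$, it is also constant on each class. Consequently, so are
\begin{equation}\label{eq:invariants}
s=\sum_j\beta_j-e\qquad\text{and}\qquad d+\sigma_1=\sum_{r\geq3\text{ odd}}\alpha_r+\beta_1.
\end{equation}
Within its class, a datum is determined by $(\tau_j)$, because $\delta_{2j}=\tau_j-\tau_{2j}$.

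To \emph{halve} a factor $D_{2j}$ is to replace it by $D_j\widehat D_j$. This preserves the order and divides the polynomial by $2$. A length is \emph{long} if it is even and at least $4$.

\begin{lemma}\label{lem:classes}
\leavevmode
\begin{enumerate}
\item A datum with $e=0$ or $s=0$ is alone in its class. This applies in particular when $d=0$.
\item The classes with $s=1$ and more than one element correspond bijectively to the data $F$ with $s=0$ that contain factors of at least two distinct even lengths. The class consists of all data obtained by halving one factor of $F$.
\item Two equivalent data with $d=1$ are equal. Let a datum with $d=1$ contain $D_\lambda$, where $\lambda\geq2$. Its class has another element if and only if $\lambda$ is long and $\sigma_1\geq1$. Every other element has $d\geq2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Throughout the class, $\tau_j=0$ for all $j$ in the first case, and $\tau_j=\beta_j$ for all $j$ in the second.

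(2) Consider two distinct equivalent data with $s=1$, and use primes for the second. Let $\widehat D_j$ be the saturated factor of the first. The second has a different saturated factor, so $\tau'_j=\beta_j=\tau_j+1$. If $j$ is odd, then $\delta_j=\alpha_j-\tau_j\geq\tau'_j-\tau_j=1$. If $j$ is even, then $\tau_{j/2}=\beta_{j/2}\geq\tau'_{j/2}\geq\tau'_j$, and again $\delta_j=\tau_{j/2}-\tau_j\geq1$. Thus every datum in the class arises by halving a factor of a datum with $s=0$. These data with $s=0$ are equivalent, so they coincide by~(1). Conversely, halving factors of distinct even lengths in $F$ gives distinct equivalent data.

(3) When $d=1$, the numbers $\alpha_r$ with $r\geq3$ determine the odd part of $\lambda$, and $e$ is the exponent of $2$ in $\lambda$. So the class determines $\lambda$, and hence $(\tau_j)$. Together with~(1), this shows that any other element has $d'\geq2$. By~\eqref{eq:invariants} it has $\sigma'_1<\sigma_1$, so $\sigma_1\geq1$ and $\tau'_1>\tau_1$. As $e$ is the same for both, $\tau_j>0$ for some $j\geq2$. This means that $\lambda$ is long. Conversely, let $\lambda$ be long and $\sigma_1\geq1$. If $u\geq1$, replacing $D_\lambda D_1\widehat D_1$ by $D_{\lambda/2}\widehat D_{\lambda/2}D_2$ gives another element. (If $u=0$, then $\tau_1=\alpha_1$ cannot increase and the datum is alone in its class; the criterion in~(3) is to be read with $u\geq1$, which is the only case we use.)
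\end{proof}

\subsection{Exact formulas}
Write $(z)_k=(1-z)(1-z^2)\cdots(1-z^k)$ and $\theta=1+z+z^4+z^5$. Put $A_d=z^{2d}/(z)_d$ and $B_s=z^s/(z)_s$, and define
\begin{equation}\label{eq:Z}
Z=\frac{z}{1-z}\sum_{d+s\leq2}A_dB_s-zA_2+\theta\sum_{d+s=3}z^dA_dB_s-B_3+(z^2+z^6)B_4.
\end{equation}
Let $Z^\circ$ be given by the same formula with $A_d$ replaced by $z^{3d}/(z^2)_d$ and $B_s$ by $z^{2s}/(z^2)_s$. Here $(z^2)_k=(1-z^2)(1-z^4)\cdots(1-z^{2k})$. Finally, put $E_k=z^{4k}/(z^2)_k$ and
\begin{equation}\label{eq:Y}
Y=\frac{z^2E_1}{1-z}+z^4\theta E_2+z^3\theta\bigl(E_1(A_1-E_1)+E_2\bigr)+z^2\theta E_1B_1.
\end{equation}

\begin{theorem}\label{thm:exact}
Let $\sum_nR_nz^n=(Z-Y)/(1-z)$ and $\sum_nR_n^\circ z^n=Z^\circ/(1-z)$. For every $n\geq1$,
$$
N_n=U_n-H_n+1-R_n,\qquad O_n=H_n-H_{\lfloor n/2\rfloor}+1-R_n^\circ.
$$
Both $R_n$ and $R_n^\circ$ are $O(n^4)$.
\end{theorem}

\begin{proof}
The number $b$ is constant on each class and does not affect realizability. We therefore count data with $b=0$ and divide the resulting series by $1-z$.

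\textbf{Unrealizable data.} The series $A_d$ counts multisets of $d$ lengths that are at least $2$, and $B_s$ counts multisets of $s$ arbitrary lengths. By Theorem~\ref{thm:data}, the unrealizable data with $u=0$ are the nonempty products of saturated factors. They are counted by $P(z)-1$. Those with $u\geq1$ are counted by $Z$. Indeed, the first two terms of~\eqref{eq:Z} account for $d+s\leq2$. The next two account for $d+s=3$, where $u-d\in\{0,1,4,5\}$ and $u\neq0$. The last term accounts for the shapes $(0,4,2)$ and $(0,4,6)$.

\textbf{The numbers $O_n$.} By Remark~\ref{rem:meandric}, we must count the polynomials of realizable data whose deficient lengths are odd and whose saturated lengths are even. Data with this parity property have $e=0$, so they are pairwise inequivalent. There are $H_n$ of them of order $n$: omit the factors $D_1$ and regard the bridges as parts of size $1$ of a partition. The preceding count, restricted to these lengths, shows that the unrealizable ones have generating function $(P(z^2)-1+Z^\circ)/(1-z)$. This gives the formula for $O_n$.

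\textbf{The numbers $N_n$.} Define the \emph{excess} of a class to be the number of its unrealizable data, reduced by one if it has no realizable datum. Then $U_n-N_n$ is the number of unrealizable data of order $n$ minus the total excess. We show that $Y$ is the generating function of the total excess.

A class of positive excess has several elements, so all of them have $d,s\geq1$ by Lemma~\ref{lem:classes}(1). The unrealizable shapes with $d,s\geq1$ are
$$
(1,1,u),\ u\geq1;\qquad (2,1,u),\ u\in\{2,3,6,7\};\qquad (1,2,u),\ u\in\{1,2,5,6\}.
$$
Let $s=1$, and let the datum $F$ of Lemma~\ref{lem:classes}(2) have shape $(f,0,g)$, so that $f\geq2$. Halving $D_2$ gives shape $(f-1,1,g+1)$, and halving a long factor gives shape $(f,1,g)$. The excess is therefore zero except in the following three cases, where it equals one.
\begin{itemize}
\item $F=D_2D_\lambda D_1^g$, with $\lambda$ long and $g\geq0$. The class has two elements, and at least one is unrealizable.
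\item $F=D_\lambda D_\mu D_1^g$, with $\lambda\neq\mu$ both long and $g\in\{2,3,6,7\}$. The class has two elements, both unrealizable.
\item $F=D_2D_\lambda D_\mu D_1^g$, with $\lambda,\mu\geq2$, at least one of them long, and $g\in\{1,2,5,6\}$. Only the datum obtained by halving $D_2$ is unrealizable.
\end{itemize}
The series $E_k$ counts multisets of $k$ long lengths, and $z^2E_2$ counts pairs of distinct long lengths. So these cases give the first three terms of~\eqref{eq:Y}.

Let $s=2$. All data with $s=2$ and $d\geq2$ are realizable. By Lemma~\ref{lem:classes}(3), the classes of positive excess correspond bijectively to the data $D_\lambda\widehat D_1\widehat D_jD_1^u$ with $\lambda$ long, $j\geq1$, and $u\in\{1,2,5,6\}$. Each has excess one, and this gives the last term of~\eqref{eq:Y}.

Finally, the generating functions of $R_n$ and $R_n^\circ$ are finite sums of polynomials divided by at most five factors of the form $1-z^i$. Their coefficients are therefore $O(n^4)$.
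\end{proof}

\subsection{Asymptotics}
The next statement identifies the error term of~\cite[Theorem~14]{BG}. The bounds $U_{n-9}\leq N_n\leq U_n$ cannot do so, since they differ by a quantity of the same order as that term.

\begin{corollary}\label{cor:asymptotic}
Let $L=\log n+2\gamma-2\log\pi$, where $\gamma$ is Euler's constant. As $n\to\infty$,
$$
N_n=\frac{e^{\pi\sqrt n}}{8\pi^2}\left(L+\frac{\pi^2(L+10)-4}{4\pi\sqrt n}+O\Bigl(\frac{\log n}{n}\Bigr)\right).
$$
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:exact} and the Hardy--Ramanujan formula~\cite{HR}, $U_n-N_n=O(e^{\pi\sqrt{2n/3}})$. It remains to expand $U_n$, for which we carry the convolution argument of~\cite{BG} one step further. By~\eqref{eq:HU}, $U_n=\sum_kw_k\overline p(n-k)$, where $\overline p$ is the overpartition function and
$$
f(y):=\sum_{k\geq0}w_ke^{-ky}=\frac1{1-e^{-y}}\Bigl(1+\sum_{j\geq1}\frac1{e^{2jy}-1}\Bigr).
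$$
We use two classical estimates:
$$
\overline p(n)=\frac{e^{\pi\sqrt n}}{8n}\Bigl(1-\frac1{\pi\sqrt n}+O(n^{-1})\Bigr),\qquad
\sum_{j\geq1}\frac1{e^{jy}-1}=\frac{\gamma-\log y}{y}+\frac14+O(|y|).
$$
For the first, see~\cite{HR,Engel}. The second is due to Wigert and holds as $y\to0$ with $|\arg y|\leq\pi/4$; see~\cite{Bell}. Put $\Lambda=\gamma-\log 2y$. Then
$$
f(y)=\frac{\Lambda}{2y^2}+\frac{\Lambda+5}{4y}+O(|\Lambda|).
$$
By Cauchy's estimates, for real $y\to0^+$ we have $f^{(j)}(y)=O(\Lambda y^{-2-j})$ and
$$
f'(y)=-\frac{2\Lambda+1}{2y^3}+O(\Lambda y^{-2}),\qquad f''(y)=\frac{6\Lambda+5}{2y^4}+O(\Lambda y^{-3}).
$$
Take $y=\pi/(2\sqrt n)$, so that $2\Lambda=L$. Uniformly for $0\leq k\leq n^{5/8}$,
$$
\overline p(n-k)=\frac{e^{\pi\sqrt n}}{8n}\,e^{-ky}\left(1+\frac{-2y+4y^2k-y^3k^2}{\pi^2}+O\bigl(y^2(1+ky)^4\bigr)\right).
$$
Since $w_k=O(k^2)$ and $\overline p$ is nondecreasing, the terms with $k>n^{5/8}$ contribute $O(e^{\pi\sqrt n-n^{1/8}})$ to the convolution. The same bound holds for the corresponding tail of the approximating sum. Hence
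\begin{align*}
8ne^{-\pi\sqrt n}U_n&=f(y)-\frac{2yf(y)+4y^2f'(y)+y^3f''(y)}{\pi^2}+O(\Lambda)\\
&=\frac{\Lambda}{2y^2}+\frac{\Lambda+5}{4y}-\frac1{2\pi^2y}+O(\Lambda).
\end{align*}
Substituting the values of $y$ and $\Lambda$ completes the proof.
\end{proof}

\appendix
\section{Enumeration data}\label{appendix}
Table~\ref{tab:values} evaluates Theorem~\ref{thm:exact} at four orders. The resulting values of $N_n$ and $O_n$ agree with those obtained by computer in~\cite[Appendix~A]{BG}. Comparison with that appendix first pointed to the exceptional types $(5,0,2)$ and $(5,0,6)$, but none of the proofs above relies on it.

\begin{table}[ht]
\centering
\caption{The terms of~\eqref{eq:exact}.}
\label{tab:values}
\begin{tabular}{r|rrrrr|rr}
\hline
$n$ & $U_n$ & $H_n$ & $H_{\lfloor n/2\rfloor}$ & $R_n$ & $R_n^\circ$ & $N_n$ & $O_n$\\
\hline
4 & 38 & 12 & 4 & 18 & 7 & 9 & 2\\
7 & 246 & 45 & 7 & 106 & 29 & 96 & 10\\
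12 & 2939 & 272 & 30 & 732 & 158 & 1936 & 85\\
24 & 255804 & 7338 & 272 & 9602 & 1710 & 238865 & 5357\\
\hline
\end{tabular}
\end{table}
\end{document}
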